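\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\Tor}{Tor}

\title{Homological smoothness and consistency of dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Dimer models entered the study of quivers through toric gauge theories (see e.g.\ \cite{HK}). A bipartite graph on a closed oriented surface determines a quiver with relations $\Gamma$, and the behavior of the path algebra $\bC\Gamma$ depends on whether the graph is consistent. The algebraic form of consistency is the {\em first consistency condition} of Mozgovoy and Reineke \cite{MR}, which is a cancellation law for paths.

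For a non-degenerate dimer model on a torus, Ishii and Ueda \cite[Theorem 1.1]{IU} proved that this law is equivalent to a condition on intersections of zigzag paths, and to being properly ordered in the sense of Gulotta \cite{Gulotta}. Bocklandt \cite{Bocklandt} found further equivalent conditions on a torus, and Beil \cite{Beil} added the noetherianity of $\bC\Gamma$ to the list. The zigzag criterion also holds in higher genus \cite{Bocklandt, BS}.

In every positive genus, the first consistency condition makes $\bC\Gamma$ a Calabi-Yau algebra of dimension three \cite{Davison} (see also \cite{Broomhead, MR}). Bocklandt \cite[Section 5]{Bocklandt} asked whether the converse holds. A Calabi-Yau algebra has two properties. It is {\em homologically smooth}, i.e., it has a finite resolution by finitely generated projective bimodules, and this resolution is self-dual. We show that the first property alone forces consistency, and that finite generation of a single syzygy is already enough. Let $S$ be the direct sum of the simple modules at the vertices of the quiver.

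\begin{thm} \label{th:main}
For a non-degenerate dimer model on a closed oriented surface of genus at least one, the following are equivalent:
\begin{enumerate}
 \item The first consistency condition holds.
 \item $\bC\Gamma$ is homologically smooth.
 \item $\bC\Gamma$ has global dimension at most three.
 \item $\Tor_3^{\bC\Gamma}(S,S)$ is finite-dimensional.
 \item $\Tor_4^{\bC\Gamma}(S,S)$ is finite-dimensional.
\end{enumerate}
\end{thm}

Thus the path algebra of a non-degenerate dimer model is either Calabi-Yau, or has a vertex simple module whose third syzygy is not finitely generated. Over a coherent algebra, a finitely presented module has a resolution by finitely generated projectives. On a torus, the first consistency condition implies noetherianity \cite[Theorem 1.1]{Beil}. Hence Theorem \ref{th:main} extends the criteria of both \cite{IU} and \cite{Beil}:

\begin{crl}
A non-degenerate dimer model of positive genus satisfies the first consistency condition if $\bC\Gamma$ is left or right coherent. On a torus, a non-degenerate dimer model is properly ordered if and only if $\bC\Gamma$ is homologically smooth, if and only if $\bC\Gamma$ is coherent.
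\end{crl}

The degree three in Theorem \ref{th:main} is the lowest possible, since $\Tor_n(S,S)$ is finite-dimensional for $n \le 2$ for every dimer model. Non-degeneracy cannot be dropped: Proposition \ref{pr:example} gives a degenerate dimer model on a torus which satisfies (2)--(5) but not (1). We do not decide whether an inconsistent non-degenerate dimer model can have finite global dimension greater than three.

The main implication is from (4) to (1). Section \ref{sc:weights} introduces a distance on the universal cover, and Section \ref{sc:lenses} shows that a failure of consistency leaves a hole between two shortest paths. Section \ref{sc:obstructions} describes two configurations which make $\Tor_3(S,S)$ infinite-dimensional. We show that a hole leads to one of them in Section \ref{sc:torus} for a torus, and in Section \ref{sc:higher} for higher genus. The proof is completed in Section \ref{sc:smooth}.

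The use of winding numbers to study equivalences of paths is due to Davison \cite{Davison}. We combine it with the description of syzygies by loops of rewritings, due to Squier, Kobayashi and Otto \cite{KO, SOK}, and with the cone types of Cannon \cite{Cannon}.

\section{Dimer models and weights} \label{sc:weights}

Let $\Sigma$ be a closed connected oriented surface of genus at least one. A {\em dimer model} is a finite bipartite graph $G \subset \Sigma$ whose faces are open discs. Its vertices are called black and white {\em nodes}. A {\em perfect matching} is a set of edges covering each node exactly once, and $G$ is {\em non-degenerate} if each edge belongs to a perfect matching. In this case no node is univalent.

The quiver $Q$ is the dual graph of $G$, oriented so that each arrow has a white node on its right. We identify arrows with edges. An arrow $a$ goes from $s(a)$ to $t(a)$, and we compose paths from left to right. Incoming and outgoing arrows alternate around each vertex. The quiver cuts $\Sigma$ into {\em polygons}, one for each node, whose boundaries are the {\em small cycles}.

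Write $a\,p_+(a)$ and $a\,p_-(a)$ for the two small cycles beginning with $a$, and put
$$
 A = \bC\Gamma = \bC Q / I, \qquad I = (\,p_+(a) - p_-(a)\,)_{a}.
$$
A {\em flip} replaces a subpath $p_\pm(a)$ of a path by $p_\mp(a)$. Paths joined by a sequence of flips are {\em equivalent}, written $p \equiv q$, and the equivalence classes form a basis of $A$. All small cycles based at a given vertex are equivalent, and summing over the vertices gives a central element $\omega \in A$. The {\em first consistency condition} says that $p\,\omega^k \equiv q\,\omega^k$ implies $p \equiv q$.

We assume that $G$ is non-degenerate, except in Proposition \ref{pr:example}. Let the {\em weight} $R(a)$ be the proportion of perfect matchings which contain $a$. It is a positive rational number, and each small cycle has total weight one. Hence $A$ is positively graded, and its degree zero part is $S$.

Unless otherwise stated, vertices, paths and perfect matchings are now taken on the universal cover of $\Sigma$. This is a plane with an action of $\pi = \pi_1(\Sigma)$, and flips lift to it. Perfect matchings on the cover need not be periodic. For a perfect matching $D$, let $D(p)$ be the number of arrows of $p$ in $D$. We say that $p$ {\em avoids} $D$ if $D(p)=0$.

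If two paths $p$ and $q$ have the same ends, then the $1$-cycle $p-q$ is an integral combination of small cycles. Therefore $R(p)-R(q)$ is an integer, and
\begin{equation} \label{eq:weight}
 R(p) - R(q) = D(p) - D(q)
\end{equation}
for every perfect matching $D$.

Let $d(x,y)$ be the least weight of a path from $x$ to $y$. A path of this weight is a {\em geodesic}. An infinite path is a geodesic if all its finite subpaths are, and a {\em ray} is a forward infinite geodesic. The function $d$ is not symmetric. Since $p_+(a)$ leads back from $t(a)$ to $s(a)$, it is comparable to the graph metric up to constant factors, so that words such as `far' and `bounded' are unambiguous.

By \eqref{eq:weight}, a path avoiding $D$ is a geodesic, and then all geodesics with the same ends avoid $D$. In particular, no non-trivial closed path avoids $D$.

Conversely, let $f$ be a function on the vertices such that
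\begin{equation} \label{eq:defect}
 R(a) + f(s(a)) - f(t(a))
\end{equation}
is a non-negative integer for each arrow $a$. These integers add up to one along each small cycle, so they form the indicator function of a perfect matching. For $f = d(x,\cdot)$ we call it $D_x$ (compare \cite{CKP} for consistent models on a disc). A path from $x$ is a geodesic if and only if it avoids $D_x$.

Exchanging the colors of the nodes reverses the arrows, replaces $A$ by its opposite, and preserves the dimension of $\Tor_n^A(S,S)$. Every statement below therefore has a {\em dual}.

\section{Geodesics and lenses} \label{sc:lenses}

We call a pair $(x,y)$ of vertices {\em tame} if all geodesics from $x$ to $y$ are equivalent. Tameness also controls paths which are not geodesics:

\begin{lmm} \label{lm:straighten}
Let $p$ be a path from $x$ such that $(x,z)$ is tame for every vertex $z$ on $p$. Then $p$ is equivalent to a geodesic times a power of $\omega$. Two such paths with the same ends and the same weight are equivalent.
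\end{lmm}

\begin{proof}
By induction on the length, it suffices to treat $qa$, where $q$ is a geodesic from $x$ and $a$ is an arrow. If $a \notin D_x$, then $qa$ is a geodesic. If $a \in D_x$, take a geodesic $q'$ from $x$ to $t(a)$. The path $q'p_+(a)$ avoids $D_x$, so it is equivalent to $q$ by tameness, and $qa \equiv q'\omega$. The second assertion follows from the first.
\end{proof}

\begin{dfn}
A {\em lens} is a closed disc bounded by two geodesics, its {\em sides}, which go from a common {\em source} to a common {\em sink} and do not meet elsewhere. It is {\em hollow} if its interior contains a vertex and meets no geodesic from the source to the sink.
\end{dfn}

Two geodesics with the same ends visit their common vertices in the same order, so their difference is a signed sum of boundaries of lenses. A {\em chord} of a lens is a non-trivial path which has its ends on the boundary and otherwise lies in the interior. If the sides and the chord avoid a common perfect matching, then they contain no closed path, so the chord cuts the lens into two lenses.

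\begin{lmm} \label{lm:hollow}
Let $U$ be a connected set which contains a vertex and meets no geodesic from $x$ to $y$. Suppose that the difference of two geodesics from $x$ to $y$ has non-zero winding number around $U$. Then $U$ lies in the interior of a hollow lens whose sides are subpaths of geodesics from $x$ to $y$.
\end{lmm}

\begin{proof}
Some lens with such sides contains $U$ in its interior. Take a minimal one. If a geodesic from its source to its sink met the interior, it would contain a chord which avoids $D_x$ and misses $U$. One of the two resulting lenses would contradict the minimality.
\end{proof}

Fix a vertex $x$, and let $z \ne x$ be another vertex. Regard the arrows into $z$ as points on a circle, and the arrows out of $z$ as the arcs between them. The {\em link} $\Lambda(z)$ consists of the points which are not in $D_x$ and the arcs which are in $D_x$. The ends of an arc $a$ are the last arrows of $p_\pm(a)$, so $\Lambda(z)$ is a non-empty subgraph of the circle.

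We call $z$ a {\em saddle} for $x$ if $\Lambda(z)$ is disconnected. We call it a {\em dead end} for $x$ if $\Lambda(z)$ is the whole circle, i.e., if all arrows out of $z$ are in $D_x$.

\begin{lmm} \label{lm:link}
\begin{enumerate}
 \item If no geodesic from $x$ to $y$ contains a saddle for $x$, then $(x,y)$ is tame.
 \item Suppose that the sides of a lens with sink $z$ avoid $D_x$, and that their last arrows lie in different components of $\Lambda(z)$. Then its interior contains a dead end $v$ for $x$ with $d(x,v)>d(x,z)$.
 \item If $(x,y)$ is not tame, then there is a hollow lens whose sides are subpaths of geodesics from $x$ to $y$.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) By induction on $d(x,y)$, geodesics from $x$ to $y$ with the same last arrow are equivalent. If $a$ is an arc of $\Lambda(y)$ and $q$ is a geodesic from $x$ to $t(a)$, then $q\,p_+(a)$ and $q\,p_-(a)$ are equivalent geodesics whose last arrows are the two ends of $a$. The claim follows since $\Lambda(y)$ is connected.

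(2) Some arrow out of $z$ which is not in $D_x$ points into the lens, since otherwise the two last arrows would be connected in $\Lambda(z)$. Prolong it as far as possible avoiding $D_x$. The function $d(x,\cdot)$ increases along this path, and is at most $d(x,z)$ on the sides. Hence the path stays in the interior and stops at a dead end.

(3) By (1), a geodesic from $x$ to $y$ contains a saddle $z$. Take two geodesics from $x$ to $z$ whose last arrows lie in different components of $\Lambda(z)$, and apply (2) to the last lens between them. The dead end $v$ lies on no geodesic from $x$ to $z$, so Lemma \ref{lm:hollow} applies to $U=\{v\}$ and the pair $(x,z)$.
\end{proof}

Paths in $Q$ with $p\,\omega^k \equiv q\,\omega^k$ have the same weight, and lift to paths with the same ends. Lemmas \ref{lm:straighten} and \ref{lm:link} therefore give the following:

\begin{crl} \label{cr:consistent}
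If there is no hollow lens, then all pairs are tame. If all pairs are tame, then the first consistency condition holds.
\end{crl}

We have no control over the power of $\omega$ needed to make the sides of a hollow lens equivalent. The next lemma finds, inside the lens, a pair of paths for which the first power suffices:

\begin{lmm} \label{lm:leaf}
Let $\Delta$ be a hollow lens whose sides avoid $D_x$, where $x \notin \Delta$. Then there are vertices $j, v \in \Delta$ and geodesics $q_0$, $q_1$ from $x$ to $j$ such that
\begin{itemize}
 \item $q_0\,\omega \equiv q_1\,\omega$,
 \item $q_0-q_1$ bounds a lens in $\Delta$ which has $v$ in its interior, and
 \item no geodesic from $x$ to $j$ passes through $v$.
\end{itemize}
\end{lmm}

\begin{proof}
Put $D=D_x$. A geodesic from $x$ to an interior vertex of $\Delta$ meets a side, so this vertex is reached from the source of $\Delta$ by a path avoiding $D$. Prolong this path as far as possible avoiding $D$. It cannot return to a side since $\Delta$ is hollow, so it stops at a dead end in the interior.

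Among the lenses in $\Delta$ whose sides avoid $D$ and whose interiors contain a dead end, choose a minimal one $\Delta'$. Let $p$ and $q$ be its sides, $u$ its source and $z$ its sink. It has the following three properties.

(i) {\em Every interior arrow of $\Delta'$ which ends on the boundary is in $D$.} Otherwise, follow a geodesic backward from this arrow toward $x$ until it meets the boundary. This gives a chord avoiding $D$. The dead end is not on the chord, which contradicts the minimality.

(ii) {\em No interior vertex of $\Delta'$ is a saddle.} Otherwise, take two arrows in different components of its link, and prolong them backward avoiding $D$, first to the boundary and then along the boundary to $u$. The last lens between these two paths is smaller than $\Delta'$, and contains a dead end by Lemma \ref{lm:link}(2).

(iii) {\em Some interior arrow of $\Delta'$ out of $z$ is not in $D$.} If there is an interior arrow into $z$, then it is in $D$ by (i), and its neighbors at $z$ are as required. Otherwise there is exactly one interior arrow $a$ at $z$, and it is outgoing. If $a \in D$, then (i) shows that the two paths $p_\pm(a)$ are final segments of the two sides. They start at the same vertex, so they are the whole sides. Then $\Delta'$ consists of the two polygons adjacent to $a$ and has no interior vertex, a contradiction.

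Prolong the arrow in (iii) to a maximal path $\beta$ from $z$ avoiding $D$. As in Lemma \ref{lm:link}(2), it stays in the interior and stops at a dead end $v$. Cut $\Delta'$ open along $\beta$ to obtain a disc $Y$ bounded by $p\beta$ and $q\beta$, and define links in $Y$ using only the arrows of $Y$. Every vertex of $Y$ other than $u$ has a non-empty connected link:
\begin{itemize}
 \item On $p$ and $q$, including the two copies of $z$, the link is one point by (i).
 \item At an interior vertex of $Y$, it is connected by (ii).
 \item At an intermediate vertex of $\beta$, the original link is an interval by (ii). It contains the incoming arrow of $\beta$ but not the outgoing one. The cut divides it at the former into two intervals, one for each copy of the vertex.
 \item At $v$, the link is a circle cut at one point.
\end{itemize}
If $a \in D$ is an arrow of $Y$, then it is not on the boundary, so both $p_\pm(a)$ are paths in $Y$. Hence the induction in Lemma \ref{lm:link}(1) can be carried out in $Y$, starting from $u$. It gives $p\beta \equiv q\beta$.

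Write $\beta=\beta' e$ with $e$ an arrow, and let $\gamma$ be a geodesic from $x$ to $u$. Put $j=s(e)$, $q_0=\gamma p\beta'$ and $q_1=\gamma q\beta'$. Multiplying $q_0 e \equiv q_1 e$ by $p_+(e)$ gives the first assertion. The second holds by construction, and the third follows from $d(x,v)>d(x,j)$.
\end{proof}

\section{Obstructions to smoothness} \label{sc:obstructions}

We detect syzygies by loops of flips which move a path across two distant vertices, but never across both at once.

\begin{dfn} \label{df:square}
A {\em square} with {\em centers} $v_1$ and $v_2$ consists of four paths $P_{\sigma\tau}$ $(\sigma,\tau \in \{0,1\})$ with the same ends such that
\begin{itemize}
 \item[(S1)] $P_{\sigma 0}$ and $P_{\sigma 1}$ are joined by flips through paths missing $v_1$, and $P_{0\tau}$ and $P_{1\tau}$ are joined by flips through paths missing $v_2$,
 \item[(S2)] $P_{00}-P_{11}$ has non-zero winding numbers around $v_1$ and $v_2$, and
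 \item[(S3)] no path equivalent to $P_{00}$ passes through both $v_1$ and $v_2$.
\end{itemize}
\end{dfn}

\begin{lmm} \label{lm:square}
If there are squares whose centers are arbitrarily far apart, then $\Tor_3^A(S,S)$ is infinite-dimensional.
\end{lmm}

\begin{proof}
We first express the third syzygy in terms of flips, as in \cite{KO}. Put $F=\bC Q$, and consider the graph whose vertices are the paths in $Q$ and whose edges are the flips. Its space of $1$-chains is the $F$-bimodule $M=\bigoplus_a F e_{t(a)} \otimes e_{s(a)} F$, where $e_y$ denotes the idempotent at $y$. The boundary map $\partial : M \to F$ has image $I$. Let $Z$ be its kernel. Let $Z_0 \subset Z$ be the span of the elements $\partial(\xi)\eta-\xi\partial(\eta)$ for $\xi,\eta \in M$. It is spanned by the loops of length four formed by two flips on non-overlapping subpaths, which we call {\em commutation loops}.

Put $\overline M=M/(IM+MI)$ and $\Pi=\ker(\overline M \to I/I^2)$. The map $Z \to \Pi$ is surjective since $\partial(IM)=I^2$. Its kernel is $Z_0+(Z \cap IM)$ since $IM+MI=IM+Z_0$. As $F$ is hereditary, $I$ is a projective left module and $Z$ is a direct summand of the left module $M$. Hence $Z \cap IM=IZ \subset Z_0$, and $\Pi \cong Z/Z_0$.

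The standard embedding of $I/I^2$ gives an exact sequence
$$
 0 \to \Pi \to \overline M \to \bigoplus_a Ae_{s(a)} \otimes e_{t(a)}A
 \to A \otimes_S A \to A \to 0,
$$
which splits as a sequence of left modules. Applying $S \otimes_A -$, we see that $\Tor_3^A(S,S)$ is the kernel of
$$
 S \otimes_A \Pi \otimes_A S \to S \otimes_A \overline M \otimes_A S.
$$

Assume that this kernel is finite-dimensional. The target is finite-dimensional, so $\Pi$ is a finitely generated bimodule by the graded Nakayama lemma. Hence there is a constant $r$ such that $Z$ is spanned by commutation loops and {\em short loops}. By a short loop we mean $\alpha\zeta\beta$, where $\alpha$ and $\beta$ are fixed paths and $\zeta$ is a loop of flips of paths of weight at most $r$. Each loop stays in one equivalence class. So the same spanning statement holds for each class, and for its lift to the universal cover.

Now take a square, and choose a polygon $\nu_k$ containing $v_k$ for $k=1,2$. For $P \equiv P_{00}$, let $\varphi_k(P)$ be the winding number of $P-P_{00}$ around the interior of $\nu_k$. The map $(\varphi_1,\varphi_2)$ sends a loop of flips to a closed polygonal line in $\bR^2$. Its signed area defines a linear form on the $1$-cycles in the class of $P_{00}$.

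A flip at $a$ changes $\varphi_k$ only if $a$ is on the boundary of $\nu_k$, and then one of $p_\pm(a)$ passes through $v_k$. If a commutation loop had non-zero area, then one of its two flips would change $\varphi_1$ and the other $\varphi_2$. One of its four paths would then pass through both centers, contrary to (S3).

The flips in a short loop take place in a region whose diameter is bounded in terms of $r$. If the centers are far enough apart, then $\varphi_1$ or $\varphi_2$ is constant on the loop, and the area is again zero. Thus every loop has area zero.

On the other hand, (S1) gives a loop $P_{00} \to P_{01} \to P_{11} \to P_{10} \to P_{00}$, along whose four parts $\varphi_1$ and $\varphi_2$ are alternately constant. Its area is $\pm\varphi_1(P_{11})\varphi_2(P_{11})$, which is non-zero by (S2). This is a contradiction.
\end{proof}

The first source of squares is a geodesic which meets the same hole twice:

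\begin{prp} \label{pr:lenses}
Let $p$ be a side of a hollow lens $\Delta$. If for infinitely many $g \in \pi$ there is a geodesic which begins with $p$ and ends with $gp$, then $\Tor_3^A(S,S)$ is infinite-dimensional.
\end{prp}

\begin{proof}
Take $g$ such that $\Delta_1=\Delta$ and $\Delta_2=g\Delta$ are far apart, and a vertex $m$ on the geodesic which is far from both. The geodesic may use either side of either lens. A path from $\Delta_1$ to $\Delta_2$ meets the boundary of $\Delta_1$ and later that of $\Delta_2$, so
\begin{equation} \label{eq:additive}
 d(x_1,x_2)=d(x_1,m)+d(m,x_2) \qquad (x_1 \in \Delta_1,\ x_2 \in \Delta_2).
\end{equation}
Lemma \ref{lm:leaf} for $x=m$ gives $j,v_2 \in \Delta_2$ and geodesics $q_0,q_1$ from $m$ to $j$. Its dual gives $i,v_1 \in \Delta_1$ and geodesics $p_0,p_1$ from $i$ to $m$. We claim that the paths $P_{\sigma\tau}=p_\sigma\,\omega\,q_\tau$, of weight $d(i,j)+1$, form a square. Here $\omega$ stands for a fixed small cycle at $m$.

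We have $\omega q_0 \equiv \omega q_1$. The paths in this class have weight $d(m,j)+1$, while a path from $m$ to $j$ through $v_1$ has weight at least $d(m,v_1)+d(v_1,m)+d(m,j)$ by \eqref{eq:additive}. Hence they miss $v_1$, and so does $p_\sigma$. This and its dual give (S1).

Condition (S2) holds since $p_0-p_1$ and $q_0-q_1$ bound lenses in $\Delta_1$ and $\Delta_2$ around $v_1$ and $v_2$ respectively.

By \eqref{eq:additive} and the last assertion of Lemma \ref{lm:leaf}, a path from $i$ to $j$ through $v_1$ and then $v_2$ has weight at least
$$
 \big(d(i,v_1)+d(v_1,m)\big)+\big(d(m,v_2)+d(v_2,j)\big) \ge d(i,j)+2.
$$
In the opposite order its weight is at least $d(i,v_2)+d(v_1,j) = 2d(i,j)+O(1)$. This proves (S3), and Lemma \ref{lm:square} applies.
\end{proof}

The second source is a strip which geodesics can cross but cannot follow:

\begin{dfn} \label{df:strip}
Suppose that we are given
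\begin{itemize}
 \item an element $g \ne 1$ of $\pi$ and $g$-invariant perfect matchings $D_0$, $D_1$,
 \item a $g$-invariant integer-valued function $h$ on the vertices with
 $h(t(a))-h(s(a))=D_0(a)-D_1(a)$, and
 \item bi-infinite paths $L_0$, $L_1$ which avoid both matchings and are moved forward along themselves by $g$, with $h=0$ on $L_0$ and $h=n \ge 2$ on $L_1$.
\end{itemize}
The closed strip $B$ between $L_0$ and $L_1$ is a {\em bad strip} if
\begin{itemize}
 \item[(B1)] every vertex of $B$ lies on a path from $L_0$ to $L_1$ avoiding $D_1$, and on a path from $L_1$ to $L_0$ avoiding $D_0$,
 \item[(B2)] a pair $(x,y)$ in $B$ is tame whenever some path from $x$ to $y$ avoids $D_0$ or avoids $D_1$, and
 \item[(B3)] the paths which avoid both matchings and on which $0<h<n$ have bounded length.
\end{itemize}
\end{dfn}

\begin{prp} \label{pr:strip}
If there is a bad strip, then $\Tor_3^A(S,S)$ is infinite-dimensional.
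\end{prp}

\begin{proof}
The paths in (B1) can be taken inside $B$. Indeed, an excursion out of $B$ returns to the same line $L_\sigma$. It returns at a later vertex, since no closed path avoids a perfect matching, so it can be replaced by a segment of $L_\sigma$. As $B/\langle g\rangle$ is compact, the paths can also be taken of bounded length.

Call $D_0(p)+D_1(p)$ the {\em cost} of a path $p$. It is invariant under flips. It is at least the total variation of $h$ along $p$, and equals the difference of the values of $h$ at the ends, up to sign, if $p$ avoids one of the two matchings. A small cycle has cost two. Let $\lambda$ be the weight of one period of $L_0$. For fixed vertices $x$ and $y$, one has $d(x,g^k y)=k\lambda+O(1)$ for $k \ge 0$.

Fix vertices $x,y \in B$ with $h(x)=1$ and $h(y)=n-1$, and vertices $l_\sigma \in L_\sigma$. For large $N$, put
$$
 i=x, \qquad v_1=g^{4N}y, \qquad v_2=g^{8N}x, \qquad j=g^{12N}y.
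$$
Define a path $P'_{\sigma\tau}$ in $B$ as follows. It goes from $i$ to $L_\sigma$ and follows $L_\sigma$. If $\sigma \ne \tau$, it crosses to $L_\tau$ near $g^{6N}l_\sigma$. It then follows $L_\tau$ and finally leaves for $j$. All transitions are subpaths of the bounded paths from (B1). The costs of $P'_{00}$, $P'_{11}$, $P'_{01}$ and $P'_{10}$ are
$$
 n, \qquad n, \qquad n+2, \qquad 3n-2
$$
respectively. Insert small cycles near $g^{6N}l_\sigma$ to obtain paths $P_{\sigma\tau}$ of cost $3n-2$. By \eqref{eq:weight}, they all have the same weight $12N\lambda+O(1)$.

The paths $P_{\sigma 0}$ and $P_{\sigma 1}$ agree up to $w=g^{5N}l_\sigma$, and this common part misses $v_1$. By (B1), every later vertex $z$ of $P'_{\sigma 0}$ or $P'_{\sigma 1}$ is reached from $w$ by a path avoiding $D_{1-\sigma}$. So $(w,z)$ is tame by (B2), and the parts of $P_{\sigma 0}$ and $P_{\sigma 1}$ after $w$ are equivalent by Lemma \ref{lm:straighten}. Their weight is $7N\lambda+O(1)$, whereas $d(v_1,j)=8N\lambda+O(1)$, so no path in their class passes through $v_1$. The dual argument at $g^{7N}l_\tau$ completes the proof of (S1).

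Apart from the small cycles, $P_{00}-P_{11}$ runs forward along $L_0$ and back along $L_1$, and crosses the strip only near $i$ and $j$. The centers are in the interior of $B$, far from these crossings and from the small cycles. This gives (S2).

Suppose that a path equivalent to $P_{00}$ passes through both centers. It meets $v_1$ first, since otherwise its weight would be at least $16N\lambda+O(1)$. The centers cut it into three long paths, each joining a vertex with $h=1$ and a vertex with $h=n-1$. Each has cost at most $3n-2$, and so contains a long subpath avoiding both matchings. By (B3), each visits a vertex with $h \le 0$ or $h \ge n$, and hence has cost at least $n$. The total cost is then at least $3n$, a contradiction. This proves (S3), and Lemma \ref{lm:square} applies.
\end{proof}

\section{Dimer models on a torus} \label{sc:torus}

On a torus, the two configurations come from the corners and the sides of the characteristic polygon. Corner matchings of inconsistent dimer models are also studied in \cite{BIU}.

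\begin{prp} \label{pr:torus}
If $\Sigma$ is a torus and $\Tor_3^A(S,S)$ is finite-dimensional, then the first consistency condition holds.
\end{prp}

In this section, perfect matchings are those of $G$ or their lifts, and a {\em cycle} is a non-trivial closed path in $Q$. For a perfect matching $D$, the cochain $R-D$ vanishes on small cycles and defines a class $[D] \in H^1(\Sigma,\bR)$. The convex hull of these classes is the characteristic polygon, up to sign and translation. For a cycle $c$ one has
$$
 D(c)=R(c)-\langle [D],c\rangle \ge 0.
$$
Hence if $c$ avoids $D$, then its homology class is non-zero and lies in the outer normal cone of the polygon at $[D]$. Such cycles exist in every direction:

\begin{lmm} \label{lm:LP}
Every non-zero $\eta \in H_1(\Sigma,\bR)$ is a positive combination of classes of cycles which avoid all $D$ maximizing $\langle [D],\eta\rangle$. This maximum is positive.
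\end{lmm}

\begin{proof}
By adding small cycles, one can represent $\eta$ by a real $1$-cycle $f$ with non-negative coefficients. Choose $f$ with $R(f)$ minimal. By linear programming duality, $R(f)$ is the maximum of $\langle\theta,\eta\rangle$ over the cocycles $\theta \le R$. For such $\theta$, the function $R-\theta$ on the edges is non-negative and sums to one at each node. By Birkhoff's theorem it is a convex combination of perfect matchings. Hence $\max_D \langle [D],\eta\rangle=R(f)>0$, and $D(f)=0$ for every maximizing $D$. Now decompose $f$ into cycles.
\end{proof}

In particular, the origin is an interior point of the polygon. Choose perfect matchings $E_1,\dots,E_m$ at its corners, indexed cyclically. Let $\eta_k$ be the primitive outer normal vector of the side joining $[E_k]$ and $[E_{k+1}]$. We assume that $\Tor_3^A(S,S)$ is finite-dimensional for the rest of this section.

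\begin{lmm} \label{lm:corner}
Every vertex of $Q$ lies on two cycles avoiding $E_k$ with linearly independent classes. The ends of any path on the cover avoiding $E_k$ form a tame pair.
\end{lmm}

\begin{proof}
Apply Lemma \ref{lm:LP} to a vector of irrational slope in the normal cone at $[E_k]$. This gives two cycles $c_1$, $c_2$ avoiding $E_k$ with independent classes. They meet, so we may base them at a common vertex $o$. For the first assertion, it suffices to show that every vertex $v$ of $Q$ lies on a cycle through $o$ avoiding $E_k$.

Suppose that $v$ does not. Lift $c_1c_2$ and $c_2c_1$ to geodesics from $\tilde o$ to $g\tilde o$. All geodesics between these vertices avoid $E_k$, so they miss the lifts of $v$. The winding numbers of $c_1c_2-c_2c_1$ around the lifts of $v$ add up to $\pm\det(c_1,c_2) \ne 0$. By Lemma \ref{lm:hollow}, some geodesic from $\tilde o$ to $g\tilde o$ contains a side of a hollow lens. Its translates by the powers of $g$ concatenate to a path avoiding $E_k$, hence to a geodesic. This contradicts Proposition \ref{pr:lenses}.

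If the second assertion fails, then Lemma \ref{lm:link}(3) gives a hollow lens whose sides avoid $E_k$. An interior vertex lies on a bi-infinite path avoiding $E_k$, which leaves the lens in both directions. Together with parts of the sides, it gives a geodesic from the source to the sink through the interior, a contradiction.
\end{proof}

\begin{lmm} \label{lm:side}
From every vertex, there is a ray which avoids $E_k$ and $E_{k+1}$ and stays within bounded distance of the half-line $\bR_{\ge 0}\,\eta_k$.
\end{lmm}

\begin{proof}
Put $D_0=E_k$ and $D_1=E_{k+1}$. Call a bi-infinite lift of a cycle avoiding both a {\em lane}. Lanes exist by Lemma \ref{lm:LP}, and have direction $\eta_k$. Let $h$ be an integer-valued function with $h(t(a))-h(s(a))=D_0(a)-D_1(a)$. It is invariant under translation by $\eta_k$, and differs from a non-zero linear function by a bounded amount. It is constant on each lane, and these constants, the {\em levels} of the lanes, are unbounded in both directions.

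By Lemma \ref{lm:corner}, every vertex lies on a periodic path avoiding $D_1$ which is not parallel to $\eta_k$. Along this path, $h$ increases weakly from $-\infty$ to $\infty$. Similarly, every vertex lies on a periodic path avoiding $D_0$ along which $h$ decreases weakly from $\infty$ to $-\infty$. Both paths meet every lane.

Suppose that some integer is not a level. After adding a constant to $h$, there are lanes $L_0$ and $L_1$ of levels $0$ and $n \ge 2$, with no level in between. Let $g$ be a positive multiple of $\eta_k$ preserving both. The periodic paths above give (B1), and Lemma \ref{lm:corner} gives (B2). The image in $Q$ of a long path avoiding both matchings contains a cycle, so the value of $h$ on the path is a level. This gives (B3), and contradicts Proposition \ref{pr:strip}.

Hence for any vertex $x$ there is a lane of level $h(x)$. One of the two periodic paths through $x$ meets this lane in the forward direction. Up to the meeting point $h$ is constant, so this part avoids both matchings. Now continue along the lane.
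\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:torus}]
By Lemma \ref{lm:corner} and Corollary \ref{cr:consistent}, it suffices to join any vertex $x$ to any vertex $y$ by a path avoiding some $E_k$. Let $\rho_k$ be the ray from $x$ given by Lemma \ref{lm:side}. Let $\gamma_k$ be a periodic backward infinite path which ends at $y$ and avoids $E_k$. It comes from a direction opposite to a vector in the strictly convex cone spanned by $\eta_{k-1}$ and $\eta_k$. We are done if $\gamma_k$ meets $\rho_{k-1}$ or $\rho_k$ for some $k$.

Suppose otherwise. For large $T$, take $y_k \in \rho_k$ within bounded distance of $T\eta_k$. Consider the closed curve which goes from $x$ to $y_{k-1}$ along $\rho_{k-1}$, straight to $y_k$, and back along $\rho_k$. It misses $\gamma_k$, so its winding number around $y$ is zero. The sum of these $m$ curves is the polygon with vertices $y_1,\dots,y_m$, which winds once around $y$. This is a contradiction.
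\end{proof}

\section{Dimer models of higher genus} \label{sc:higher}

In this section $\Sigma$ has genus at least two, and its universal cover is the hyperbolic plane. We use the following standard facts (see e.g.\ \cite{BH}). Quasi-geodesics with given constants and with the same ends, finite or at infinity, are at uniformly bounded Hausdorff distance. Two non-trivial elements of $\pi$ with the same attracting fixed point have a common positive power. The pairs of attracting and repelling fixed points of elements of $\pi$ are dense in the set of pairs of points at infinity.

\begin{prp} \label{pr:higher}
If $\Sigma$ has genus at least two and $\Tor_3^A(S,S)$ is finite-dimensional, then the first consistency condition holds.
\end{prp}

The {\em type} of a finite geodesic is the set of paths in $Q$ whose lifts prolong it to a geodesic. Cannon's argument \cite{Cannon} applies to our non-symmetric distance:

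\begin{lmm} \label{lm:types}
There are only finitely many types.
\end{lmm}

\begin{proof}
Paths whose weight exceeds the minimum by at most one are quasi-geodesics with uniform constants. So there is a constant $K$ such that any two of them with the same ends are $K$-close. For a geodesic $\gamma$ from $x$ to $y$, consider the function $d(x,\cdot)-d(x,y)$ on the ball of radius $K$ around $y$. There are finitely many such functions up to the action of $\pi$, and we claim that the function determines the type.

Let a geodesic $\gamma'$ from $x'$ to $y$ give the same function. Suppose that $\gamma\beta$ is a geodesic and $\gamma'\beta$ is not, with $\beta$ as short as possible, and let $z$ be the end of $\beta$. Then $R(\gamma'\beta)=d(x',z)+1$, so a geodesic from $x'$ to $z$ passes through a vertex $w$ of the ball. Thus $d(x',w)+d(w,z)<d(x',y)+R(\beta)$. The same inequality holds with $x$ in place of $x'$, a contradiction.
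\end{proof}

It follows that there is a constant $N_0$ such that a geodesic which can be prolonged by $N_0$ arrows can be prolonged to a ray. The ray can be chosen eventually periodic, by repeating the part between two initial segments of the same type.

An eventually periodic ray ends along an {\em axis}, i.e., a bi-infinite geodesic moved forward along itself by some $g \ne 1$ in $\pi$. If $\lambda$ is the weight of one period, then $d(x,g^k y)=k\lambda+O(1)$ for $k \ge 0$. In particular, $\lambda$ depends only on $g$. Moreover,
\begin{equation} \label{eq:stable}
 d(x,g^k y)-k\lambda \ \text{ is constant for large } k
 \text{ if $x$ or $y$ is on an axis of $g$},
\end{equation}
since this sequence is then non-increasing and bounded, and lies in a discrete set.

Call a hollow lens {\em forward} if its sides can be prolonged to rays, and {\em backward} if the dual condition holds.

\begin{lmm} \label{lm:recurrence}
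If some hollow lens is both forward and backward, then $\Tor_3^A(S,S)$ is infinite-dimensional.
\end{lmm}

\begin{proof}
Let $p$ be a side, going from $u$ to $z$, and put
$$
 C^+=\{\,y \mid d(u,y)=R(p)+d(z,y)\,\}.
$$
If a geodesic from $u$ to $y$ meets $C^+$, then $y \in C^+$. We show that $C^+$ contains all vertices in a neighborhood of some point at infinity.

Take an eventually periodic ray $\rho$ from $z$ in $C^+$, ending along an axis $L$ of $g$. Let $H$ be a closed side of $L$ whose interior does not contain $u$, and let $y \in H$ be a vertex. A geodesic from $u$ to $g^k y$ meets $L$ at a vertex $x_k$. If $x_k \in C^+$, then $g^k y \in C^+$. Otherwise $x_k$ precedes the tail of $\rho$ on $L$. Since $d(x_k,g^k y) \le k\lambda+O(1)$, it then lies in a finite set independent of $k$. Choose $l>0$ such that $g^l$ moves this set into $C^+$. For large $k$, \eqref{eq:stable} gives
$$
 d(x_k,g^k y)=l\lambda+d(x_k,g^{k-l}y)=d(x_k,g^l x_k)+d(g^l x_k,g^k y).
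$$
So the geodesic can be rerouted through $g^l x_k$, and again $g^k y \in C^+$.

Hence $C^+$ contains vertices arbitrarily far from $L$. Each of its vertices is within $N_0$ arrows of a ray prolonging $p$, so there is a ray $\rho'$ from $z$ in $C^+$ whose limit differs from that of $\rho$. The two limits cut the circle at infinity into two open arcs, and $\rho \cup \rho'$ separates one of them from $u$. All vertices near a point $\xi^+$ of this arc lie in $C^+$.

Dually, $C^-=\{\,y \mid d(y,z)=d(y,u)+R(p)\,\}$ contains all vertices near some point $\xi^-$ at infinity. Take $f \in \pi$ with attracting fixed point near $\xi^+$ and repelling fixed point near $\xi^-$. For large $k$ one has $f^k z \in C^+$ and $f^{-k}z \in C^-$, so that
$$
 d(u,f^k z)=R(p)+d(z,f^k z)=R(p)+d(z,f^k u)+R(p).
$$
Now Proposition \ref{pr:lenses} applies.
\end{proof}

Let $Y_x$ be the union of all rays from a vertex $x$. It is a connected subquiver avoiding $D_x$, in which every vertex has an outgoing arrow. Its complement has components of two kinds:

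\begin{lmm} \label{lm:gap}
For a component $U$ of the complement of $Y_x$, one of the following holds:
\begin{enumerate}
 \item $U$ lies in the interior of a lens whose sides are in $Y_x$.
 \item There are disjoint axes $L_0$, $L_1$ of a common element $g$, each containing the tail of a ray from $x$, such that $U$ contains the open strip between them from some point on in the forward direction.
\end{enumerate}
\end{lmm}

\begin{proof}
Suppose that $U$ has a corner between two arrows of $Y_x$ into a vertex $z$. Prolong them backward to $x$, and take the last lens between the two geodesics. An arrow of $Y_x$ out of $z$ cannot point into the lens, since a ray from $x$ through this arrow could never leave. So the outer angle at $z$ contains an arrow of $Y_x$, and the corner of $U$ is the inner angle. This is case (1).

Suppose that there is no such corner. Since $Y_x$ is connected, $U$ has a single boundary walk. Since $Y_x$ contains no closed path and no backward infinite path, this walk consists of two rays from a common vertex. At each step, such a ray takes the first outgoing arrow of $Y_x$ on the side of $U$. This choice depends only on the previous arrow and on the type of a geodesic from $x$ to its end. By Lemma \ref{lm:types}, the two rays are eventually periodic, and end along axes $L_0$ and $L_1$.

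The set $U$ is an unbounded component of the complement of the two rays. It does not contain arbitrarily large balls, since every vertex is within $N_0$ arrows of $Y_x$. If the rays had different limits, or met infinitely often, then every unbounded component would contain such balls. Hence $L_0$ and $L_1$ are axes of a common element, and they are disjoint. Of the two unbounded components, $U$ must be the one containing the forward end of the strip.
\end{proof}

\begin{lmm} \label{lm:no-strip}
If $\Tor_3^A(S,S)$ is finite-dimensional, then case (2) of Lemma \ref{lm:gap} does not occur.
\end{lmm}

\begin{proof}
Suppose that it does, and let $B$ be the closed strip between $L_0$ and $L_1$. We show that $B$ is bad, which contradicts Proposition \ref{pr:strip}. Fix $l_\sigma \in L_\sigma$ and put
$$
 b_\sigma(y)=\lim_{k\to\infty}\big(d(y,g^k l_\sigma)-k\lambda\big) \qquad (\sigma=0,1).
$$
The limit is attained by \eqref{eq:stable}, and $b_\sigma(gy)=b_\sigma(y)-\lambda$. By \eqref{eq:defect}, the function $-b_\sigma$ defines a $g$-invariant perfect matching $D_\sigma$. Both axes avoid both matchings. For any vertex $y$ and large $k$, the geodesics from $y$ to $g^k l_\sigma$ avoid $D_\sigma$.

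Let $h$ be $b_0-b_1$, normalized by a constant to vanish on $L_0$, and let $n$ be its value on $L_1$. Then $h$ is $g$-invariant and $h(t(a))-h(s(a))=D_0(a)-D_1(a)$. Every vertex can reach $L_0$ without increasing $h$, and $L_1$ without decreasing $h$. Thus $0 \le h \le n$. From a vertex outside $B$, the path to the farther axis meets the nearer one, so $h$ is $0$ or $n$ there.

The ray from $x$ ending along $L_0$ avoids $D_0$. If $h(x)=0$, then it also avoids $D_1$. Let $\kappa$ be a path from $L_0$ to $L_1$ avoiding $D_1$. Follow the ray for a long time, then a translate of $\kappa$, and then $L_1$. This gives a ray from $x$ which meets $U$, a contradiction. Similarly $h(x) \ne n$. Hence $0<h(x)<n$, and $n \ge 2$.

For (B1), let $z$ be a vertex in the interior of $B$, the case of the boundary being clear. For large $k$, consider the geodesic which follows $g^{-k}\kappa$ and then $L_1$, and the geodesic with the same ends which follows $L_0$ and then $g^k\kappa$. Their difference winds once around $z$. Both can be prolonged backward along $L_0$ and forward along $L_1$. By Lemmas \ref{lm:hollow} and \ref{lm:recurrence}, $z$ lies on a geodesic with the same ends, and this geodesic avoids $D_1$. The same argument applies with the indices $0$ and $1$ exchanged.

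By (B1), a path between vertices of $B$ avoiding $D_\sigma$ can be prolonged to a bi-infinite path avoiding $D_\sigma$. So (B2) follows from Lemmas \ref{lm:link}(3) and \ref{lm:recurrence}.

For (B3), take a path which avoids both matchings and on which $0<h<n$. It lies in the interior of $B$. If it is long, then it contains a non-trivial subpath from some vertex $y$ to $g^k y$. This subpath has weight $b_0(y)-b_0(g^k y)=k\lambda$, so $k>0$. Its translates form an axis of $g^k$ in the interior of $B$. By \eqref{eq:stable}, some ray from $x$ ends along this axis. This ray meets $U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:higher}]
By Corollary \ref{cr:consistent}, it suffices to show that there is no hollow lens. Let $\Delta$ be one, with source $u$ and sink $z$. Its interior misses $Y_u$, since a ray from $u$ through the interior would later meet a side and could be continued to $z$. Let $U$ be the component of the complement of $Y_u$ containing this interior.

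If $\Delta$ is forward, then its sides lie in $Y_u$, and its interior equals $U$. Only finitely many components are adjacent to $u$, so there are finitely many forward hollow lenses up to the action of $\pi$.

If $\Delta$ is not forward, then $z \notin Y_u$, so $z \in U$. By Lemmas \ref{lm:gap} and \ref{lm:no-strip}, $U$ lies in the interior of a lens with sides in $Y_u$. All geodesics from the source to the sink of that lens lie in $Y_u$. By Lemma \ref{lm:hollow}, $U$ lies in the interior of a forward hollow lens, which therefore has more interior vertices than $\Delta$.

The dual statements hold as well. So among the hollow lenses which are forward or backward, there is one with the largest number of interior vertices, and it is both forward and backward. This contradicts Lemma \ref{lm:recurrence}.
\end{proof}

\section{Homologically smooth dimer models} \label{sc:smooth}

A rank count relates the third and the fourth syzygies:

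\begin{lmm} \label{lm:rank}
One has
$\dim\Tor_3^A(S,S) \le \dim\Tor_2^A(S,S)+\dim\Tor_4^A(S,S)$.
\end{lmm}

\begin{proof}
Let $\widetilde A$ be the path algebra of the lift of $\Gamma$ to the universal cover, and fix a vertex $j$. Define the rank of a right $\widetilde A$-module $X$ as the rank of $Xe_j$ over $\bC[\omega]$. It is additive in exact sequences. After inverting $\omega$, every arrow is invertible and every small cycle equals $\omega$. Since the plane is simply-connected, two paths with the same ends then differ by a power of $\omega$ (cf.\ \cite[Lemma 2.1]{IU}). Hence each $e_y\widetilde A$ has rank one.

Let $P_\bullet$ be the minimal graded projective resolution of the simple $\widetilde A$-module at a vertex $x$. It descends to the minimal resolution of the corresponding simple $A$-module $S_x$. So the rank of $P_n$ is $\dim\Tor_n^A(S_x,S)$, and the inequality follows from the exactness of $P_4 \to P_3 \to P_2$.
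\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If (1) holds, then $A$ is a Calabi-Yau algebra of dimension three by \cite[Corollary 4.4]{Davison}; see also \cite{BS}, where divalent nodes are allowed. This gives (2) and (3). Condition (2) implies (4), since it gives a resolution of $S$ by finitely generated projectives. Condition (3) implies (5), and (5) implies (4) by Lemma \ref{lm:rank}. Finally, (4) implies (1) by Propositions \ref{pr:torus} and \ref{pr:higher}.
\end{proof}

Non-degeneracy cannot be omitted from Theorem \ref{th:main}:

\begin{prp} \label{pr:example}
There is a dimer model on a torus without univalent nodes which violates the first consistency condition, and whose path algebra is homologically smooth of global dimension three.
\end{prp}

\begin{proof}
Take the square lattice on $\bR^2/\mathbb{Z}^2$ with a single black node, and put a white node in the middle of each of its two edges. The quiver has one vertex and four loops, with small cycles $xx'$, $yy'$ and $xyx'y'$. The relations are
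$$
 x'=yx'y', \qquad x=y'xy, \qquad y'=x'y'x, \qquad y=xyx'.
$$
One has $xy'=y'xyy'=\omega y'x$, so $x^2=xy'xy \in \omega A$. Then $y=xyx'=x^2y(x')^2 \in \omega A$, and the relations show in turn that $x$, $x'$ and $y'$ lie in $\omega A$.

Thus $A/\omega A=\bC$, and $\omega=xx'=\omega^2 u$ for some $u \in A$. The element $\omega u$ is an identity element for the ideal $\omega A$, hence a central idempotent, and
$$
 A \cong \bC \times A[\omega^{-1}].
$$
In particular, $A \to A[\omega^{-1}]$ is not injective, so the first consistency condition fails.

In $A[\omega^{-1}]$ one has $x'=\omega x^{-1}$ and $y'=\omega y^{-1}$, and each relation becomes $yx=\omega xy$. So $A[\omega^{-1}]$ is the group algebra of the integral Heisenberg group. This is the fundamental group of a closed aspherical $3$-manifold, so its group algebra is homologically smooth of global dimension three. The same then holds for $A$.
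\end{proof}

\end{document}
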